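# Gravitational waves at the first post-Newtonian order from self-consistent Weyssenhoff bodies in Einstein-Cartan theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known first post-Newtonian (1PN) waveforms of Weyssenhoff binaries in Einstein-Cartan theory treat the bodies as spheres. We show that a uniaxially polarized, non-rotating body cannot be a sphere. Its own spin-spin forces give it a quadrupole moment $-\kappa S^{\langle i}S^{j\rangle}/(mc^2)$, which survives the point-particle limit. We derive $\kappa$ for any non-increasing density and any radial spin profile, and prove that $\kappa>3/5$. If the spin per unit mass is uniform, then $\pi^2/3-2\le\kappa<3$. Both bounds are optimal, and the lower one is attained only by the polytrope of index one. The effacing principle therefore fails at 1PN order. For circular orbits, the new terms in the flux and in the phase exceed the previously known self-spin terms by factors of at least 28 and 48. We also prove that torsion drops out of all permanent multipole moments at this order. It first enters the waveform through the tidal deformability, which it lowers.

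## 1 Introduction

Gravitational-wave (GW) astronomy relies on accurate predictions for the inspiral of compact binaries. In general relativity (GR), these follow from the post-Newtonian (PN) expansion, in which the radiation is determined by the multipole moments of the source [1,2]. The interior of each body matters only through its own multipole moments [3]. The leading structure-dependent effects are the rotational flattening [4,5] and the tidal deformation [6].

Einstein-Cartan (EC) theory extends GR by letting the intrinsic spin of matter generate torsion [7]. Its standard macroscopic source is the Weyssenhoff fluid [8]. Battista and De Falco solved the 1PN generation problem in this theory [9]. They then obtained the radiative moments, flux and waveform of Weyssenhoff binaries, assuming static and spherical bodies [10].

The state of the art includes the 1PN equations of motion and first integrals [11,12], the analytical orbits and fluxes [13], and the radiation-driven inspiral [14]. These works conclude that the 1PN signal depends only on the masses and spins, so that the effacing principle holds, and that the contact interaction of EC theory is absent from it. The field of an isolated Weyssenhoff body has been found in the linearized theory, for static [15] and slowly rotating [16] sources, where spin-spin forces do not appear. Spherical stars supported by an effective pressure were studied in Ref. [17], which found that torsion reduces their radii.

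None of these works determines the shape that a polarized body takes under its own spin-spin forces. These forces are of 1PN order and are not radial. In this paper we solve the 1PN equilibrium problem instead of assuming sphericity. This supplies a missing part of the 1PN waveform, which has the same order as the spin-spin terms kept in Refs. [10–14]. It also identifies the first term that distinguishes EC theory from GR.

In Sec. 2 we derive the static 1PN equations. In Sec. 3 we compute the multipole moments of a body and prove the bounds. Binary systems are treated in Sec. 4, and neutron stars in Sec. 5. Section 6 contains the conclusions.

*Notations.* The signature is $(-,+,+,+)$. A hat marks objects built from the Levi-Civita connection. $L$ is a multi-index of length $l$, and angular brackets denote the symmetric trace-free part. We write $r=|\boldsymbol x|$ and $\boldsymbol n=\boldsymbol x/r$, and a prime is a derivative with respect to $r$. As in Ref. [10], spins are counted as ${\rm O}(c^0)$.

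## 2 The Weyssenhoff fluid at the first post-Newtonian order

We recall the model in Sec. 2.1 and work out its static limit in Sec. 2.2.

### 2.1 The model

The fluid has four-velocity $u^\alpha$, rest-mass density $\rho$, energy density $e=\rho c^2+\rho\Pi$, pressure $P$, and spin density tensor $s_{\alpha\beta}$, with $s_{\alpha\beta}u^\beta=0$. The pressure depends on $\rho$ and on scalars carried by the flow. After torsion is eliminated, the field equations are $\hat G^{\alpha\beta}=8\pi G\,\Theta^{\alpha\beta}/c^4$, where [8,10]

$$\Theta^{\alpha\beta}=e_\zeta\frac{u^\alpha u^\beta}{c^2}+P_\zeta\mathcal P^{\alpha\beta}+2\Big(\frac{u_\mu u^\gamma}{c^2}-\delta^\gamma_\mu\Big)\hat\nabla_\gamma\big[s^{\mu(\alpha}u^{\beta)}\big],\tag{1}$$

$$e_\zeta-e=P_\zeta-P=-\zeta\,\frac{4\pi G}{c^2}\,s_{\mu\nu}s^{\mu\nu},\tag{2}$$

and $\mathcal P^{\alpha\beta}=g^{\alpha\beta}+u^\alpha u^\beta/c^2$. We have inserted a parameter $\zeta$ to keep track of torsion. EC theory has $\zeta=1$, while $\zeta=0$ is GR with the same spinning matter.

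With $\dot u^\mu=u^\nu\hat\nabla_\nu u^\mu$, the spin obeys [8,10]

$$\hat\nabla_\gamma(s^{\alpha\beta}u^\gamma)=\frac{\dot u_\sigma}{c^2}\big(u^\alpha s^{\sigma\beta}-u^\beta s^{\sigma\alpha}\big).\tag{3}$$

The identity $\hat\nabla_\beta\Theta^{\alpha\beta}=0$ then gives the exact Euler equation (see Appendix A)

$$\mathcal P_\mu^{\,\nu}\partial_\nu P_\zeta+\frac{e_\zeta+P_\zeta}{c^2}\dot u_\mu-\frac{2}{c^2}\hat\nabla_\nu\big(u^\nu\dot u^\rho s_{\rho\mu}\big)=-\hat R_{\mu\sigma\nu\rho}u^\sigma s^{\nu\rho}.\tag{4}$$

### 2.2 The static limit

Let $\Sigma^i=\epsilon_{ijk}s_{jk}$ be the density of intrinsic angular momentum, and let $\boldsymbol S=\int\boldsymbol\Sigma\,{\rm d}^3x$. This $\boldsymbol S$ is twice the spin vector of Ref. [10]. We define $\psi$, decaying at infinity, by

$$\nabla^2\psi=\nabla\cdot\boldsymbol\Sigma .\tag{5}$$

A body is *static at 1PN order* if its fluid velocity is ${\rm O}(c^{-4})$. Equation (3) gives $\partial_t\boldsymbol\Sigma={\rm O}(c^{-2})$, so the spin distribution is frozen at the accuracy needed here. In harmonic coordinates $g_{00}=-{\rm e}^{-2U/c^2}$ and $g_{0i}=-4U_i/c^3$, with [10]

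$$\nabla^2U=-4\pi G\sigma,\qquad \sigma=\rho+\frac{\rho\Pi+2\rho U+3P}{c^2},\qquad \nabla^2\boldsymbol U=-2\pi G\,\nabla\times\boldsymbol\Sigma .\tag{6}$$

The last relation implies $\nabla\times\boldsymbol U=2\pi G(\boldsymbol\Sigma-\nabla\psi)$.

We now evaluate Eq. (4). We have $\dot u_i=-\partial_iU$ and $s_{\mu\nu}s^{\mu\nu}=\Sigma^2/2$. The third term is ${\rm O}(c^{-4})$, because the time derivatives and $u^0\hat\Gamma^k_{0i}$ are ${\rm O}(c^{-2})$. Since $\hat R_{i0jk}=2c^{-3}\partial_i(\partial_jU_k-\partial_kU_j)$, the right-hand side is

$$-\frac{2}{c^2}\boldsymbol\Sigma\cdot\partial_i(\nabla\times\boldsymbol U)=-\frac{4\pi G}{c^2}\boldsymbol\Sigma\cdot\partial_i(\boldsymbol\Sigma-\nabla\psi).$$

Therefore

$$\nabla P=\Big(\rho+\frac{\rho\Pi+P}{c^2}\Big)\nabla U+\boldsymbol f+{\rm O}(c^{-4}),\tag{7}$$

$$\boldsymbol f=\frac{4\pi G}{c^2}\,\Sigma_k\nabla\partial_k\psi-(1-\zeta)\frac{2\pi G}{c^2}\nabla\Sigma^2 .\tag{8}$$

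In EC theory the local term cancels. The remaining force follows from the energy

$$E_{\rm SS}=-\frac{2\pi G}{c^2}\int|\nabla\psi|^2\,{\rm d}^3x\tag{9}$$

under the displacement $\delta\Sigma_k=-\partial_i(\Sigma_k\xi^i)$. Contact terms in the spin-spin energy were discussed earlier in Refs. [18,19].

The static limit of the 1PN Euler equation printed in Refs. [10,11] contains the further force $-4\pi G\,\boldsymbol\Sigma\,(\nabla\cdot\boldsymbol\Sigma)/c^2$. This term does not follow from Eq. (1). Its volume integral is nonzero for a general $\boldsymbol\Sigma$, so an isolated body would accelerate itself, whereas Eq. (8) integrates to zero. It does not affect the point-particle equations of Ref. [11], where the bodies are reflection symmetric.

At Newtonian order the body is a sphere of mass $m$ and radius $R_\star$. From now on $\rho$, $P$, $\Pi$ and $U$ denote its spherically symmetric profiles, and $\delta$ marks the ${\rm O}(c^{-2})$ corrections. Equations (6) and (7) become

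$$\nabla\delta P=\delta\sigma\,\nabla U+\rho\nabla\delta U+\boldsymbol f-\frac{2(P+\rho U)}{c^2}U'\boldsymbol n,\qquad\nabla^2\delta U=-4\pi G\,\delta\sigma .\tag{10}$$

We assume that $\rho$ is positive and non-increasing for $r<R_\star$, and that $\rho$ and $\boldsymbol\Sigma$ are Lipschitz continuous and vanish for $r\ge R_\star$. Profiles with jumps are understood as limits. The final formulas contain no derivatives of $\rho$ or $\boldsymbol\Sigma$ and pass to these limits.

## 3 The multipole moments of a Weyssenhoff body

After some preliminaries (Sec. 3.1), we find the moments generated by an arbitrary spin distribution (Sec. 3.2). We then specialize to uniaxial polarization (Secs. 3.3 and 3.4). The tidal response is studied in Sec. 3.5.

### 3.1 Preliminary: the Clairaut problem

We use the classical theory of figures [20,21]. Let $m_r$ be the mass inside the radius $r$, and set

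$$g=\frac{Gm_r}{r^2},\qquad\bar\rho=\frac{3m_r}{4\pi r^3},\qquad q=\frac{\rho}{\bar\rho}\in[0,1].$$

For $l\ge2$, let $\varepsilon_l$ be the solution of Clairaut's equation that is regular at the center,

$$r^2\varepsilon_l''+6q\,(r\varepsilon_l'+\varepsilon_l)-l(l+1)\varepsilon_l=0 .\tag{11}$$

The function $\eta_l=r\varepsilon_l'/\varepsilon_l$ starts from $l-2$ and obeys Radau's equation

$$r\eta_l'=(l+1-\eta_l)(l+\eta_l)-6q(\eta_l+1).\tag{12}$$

Comparison with the cases $q=1$ and $q=0$ gives $l-2\le\eta_l<l+1$. In particular, $\varepsilon_l$ has no zeros for $r>0$.

We define

$$H_L=rg\,\varepsilon_l\,n^{\langle L\rangle},\qquad\boldsymbol\xi_L=r\varepsilon_l\,n^{\langle L\rangle}\boldsymbol n+\frac{(r^3\varepsilon_l)'}{l(l+1)}\nabla n^{\langle L\rangle}.\tag{13}$$

Direct differentiation and Eq. (11) give

$$\nabla\cdot\boldsymbol\xi_L=0,\qquad\boldsymbol\xi_L\cdot\nabla U=-H_L,\qquad 4\pi G\,\boldsymbol\xi_L\cdot\nabla\rho=\nabla^2H_L .\tag{14}$$

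Outside the body $H_L$ is harmonic. The coefficient of its growing part is proportional to $\eta_l(R_\star)+l>0$. We can thus normalize $\varepsilon_l>0$ so that $H_L-x^{\langle L\rangle}={\rm O}(r^{-l-1})$. The field $\boldsymbol\xi_L$ is the static tide raised by the potential $x^{\langle L\rangle}$.

For $l=2$ we drop the subscript. In terms of the Love number $k_2$,

$$0\le\eta<3,\qquad\frac{Gm\,\varepsilon(R_\star)}{R_\star^3}=\frac{5}{\eta(R_\star)+2}=1+2k_2>1 .\tag{15}$$

### 3.2 Arbitrary spin distributions

For a static body, the 1PN mass moments of Refs. [2,9] reduce to $I_L=\int\delta\sigma\,x^{\langle L\rangle}{\rm d}^3x$ when $l\ge2$. We compute them by a reciprocity argument, a device familiar from elasticity and geophysics.

Take the scalar product of Eq. (10) with $\boldsymbol\xi_L$ and integrate. The pressure term vanishes because $\nabla\cdot\boldsymbol\xi_L=0$. The last term vanishes upon angular integration. By Eq. (14),

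$$\int\delta\sigma\,\boldsymbol\xi_L\cdot\nabla U\,{\rm d}^3x=-\int\delta\sigma\,H_L\,{\rm d}^3x,$$

$$\int\rho\,\boldsymbol\xi_L\cdot\nabla\delta U\,{\rm d}^3x=-\frac1{4\pi G}\int\delta U\,\nabla^2\big(H_L-x^{\langle L\rangle}\big){\rm d}^3x=\int\delta\sigma\,\big(H_L-x^{\langle L\rangle}\big){\rm d}^3x .$$

Green's identity leaves no surface term in the last step, since both functions decay. Adding the terms, we find $I_L=\int\boldsymbol f\cdot\boldsymbol\xi_L\,{\rm d}^3x$. The second term of Eq. (8) is a gradient and does not contribute. Hence

$$I_L=\frac{4\pi G}{c^2}\int\Sigma_k\,\xi_L^i\,\partial_i\partial_k\psi\;{\rm d}^3x+{\rm O}(c^{-4}),\qquad l\ge2 .\tag{16}$$

This formula holds for every equilibrium, whatever the equation of state and the spin distribution. It does not contain $\zeta$. Thus, *for given Newtonian density and spin distributions, all permanent mass moments with $l\ge2$ coincide in EC theory and GR at 1PN order.*

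### 3.3 The spin-induced quadrupole moment

We now consider the configuration underlying the spherical bodies of Ref. [10],

$$\boldsymbol\Sigma=\Sigma(r)\,\boldsymbol e,\tag{17}$$

where $\boldsymbol e$ is a constant unit vector and $\Sigma$ may change sign. Define

$$\bar\Sigma=\frac3{r^3}\int_0^r\Sigma(\tilde r)\,\tilde r^2{\rm d}\tilde r,\qquad D=\bar\Sigma-\Sigma .$$

Then $\psi=\boldsymbol e\cdot\nabla\phi$ with $\nabla^2\phi=\Sigma$, and $\partial_a\partial_b\phi=\delta_{ab}\Sigma/3-D\,n^{\langle ab\rangle}$. Integrating Eq. (16) by parts gives

$$I_L=-\frac{4\pi G}{c^2}\int\Big(\frac\Sigma3-D\,e^ae^bn^{\langle ab\rangle}\Big)\,r\varepsilon_l\,\Sigma'\,n^{\langle L\rangle}{\rm d}^3x .$$

All moments with $l\ge3$ vanish. Since $\int e^ae^bn^{\langle ab\rangle}n^{\langle ij\rangle}{\rm d}\Omega=(8\pi/15)\,e^{\langle ij\rangle}$, the quadrupole is

$$I_{ij}=\frac{32\pi^2G}{15c^2}\,e^{\langle ij\rangle}\int_0^{R_\star}D\,\Sigma'\,\varepsilon\,r^3{\rm d}r .\tag{18}$$

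From $\bar\Sigma'=-3D/r$ we get $\Sigma'=-D'-3D/r$. A further integration by parts yields

$$\int_0^{R_\star}D\Sigma'\varepsilon r^3{\rm d}r=-\frac12\Big[D^2\varepsilon r^3\Big]_{r=R_\star}-\frac12\int_0^{R_\star}(3-\eta)\,\varepsilon D^2r^2{\rm d}r .$$

Finally, $D(R_\star)=3S/(4\pi R_\star^3)$. Using Eq. (15), we obtain for $S\neq0$

$$I_{ij}=-\kappa\,\frac{S^{\langle i}S^{j\rangle}}{mc^2},\qquad\kappa=\frac35(1+2k_2)+\frac{16\pi^2Gm}{15S^2}\int_0^{R_\star}(3-\eta)\,\varepsilon\,D^2r^2{\rm d}r .\tag{19}$$

The integrand is non-negative. Therefore *every body of the form (17) with $S\ne0$ is oblate, and*

$$\kappa\ge\frac35(1+2k_2)>\frac35 .\tag{20}$$

The first inequality is saturated in the limit of uniform spin density, which is the model used for the estimates of Ref. [10]. The number $\kappa$ is unchanged when the mass, radius or spin is rescaled, and depends only on the shapes of the two profiles.

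**Existence of the equilibrium.** So far we have used only necessary conditions. Write the quadrupolar parts of $(\delta P,\delta\sigma,\delta U)$ as $(p_2,\sigma_2,U_2)\,P_2(\boldsymbol e\cdot\boldsymbol n)$, with $P_2$ the Legendre polynomial, and set $b=-8\pi GD/(3c^2)$. The angular and radial components of the first of Eqs. (10) are equivalent to

$$p_2=\rho U_2+\Sigma b,\qquad g\sigma_2=-\rho'U_2-\Sigma'b .$$

The Poisson equation then has a unique regular decaying solution $U_2$, because its only regular homogeneous solution, $rg\varepsilon$, grows like $r^2$.

The equation of state requires $p_2-c_s^2\sigma_2=-(P'-c_s^2\rho')\xi_r$, where $c_s$ is the sound speed and $\xi_r$ the radial displacement. In a stably stratified body this condition determines $\xi_r$. In a barotropic body it holds identically when $\Sigma/\rho$ is constant. The deformation exists in both cases.

**An independent check.** For a homogeneous, uniformly polarized body, Eq. (19) with $k_2=3/4$ gives $\kappa=3/2$. Deform this body at fixed volume into an oblate spheroid of small eccentricity $\epsilon$. Its demagnetizing factor is $1/3+2\epsilon^2/15$, so the Newtonian energy plus Eq. (9) changes by

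$$\frac{Gm^2}{75R_\star}\epsilon^4-\frac{GS^2}{5c^2R_\star^3}\epsilon^2 .$$

The minimum lies at $\epsilon^2=15S^2/(2m^2c^2R_\star^2)$. The quadrupole $-mR_\star^2\epsilon^2e^{\langle ij\rangle}/5$ again corresponds to $\kappa=3/2$.

### 3.4 Uniform spin per unit mass

If all fluid elements are equally polarized, then $\Sigma=S\rho/m$, and $\kappa$ depends on the density alone. We determine its exact range.

#### 3.4.1 The coefficient as an average

Equation (18) now reads

$$\kappa=-\frac{32\pi^2G}{15m}\int_0^{R_\star}(\bar\rho-\rho)\rho'\varepsilon r^3{\rm d}r .$$

We integrate both terms by parts, using $r(\bar\rho r^3)'=3q\bar\rho r^3$, and obtain

$$\kappa=\frac{2G}{5m}\int\frac{m_r\varepsilon}{r^3}\Big[\eta+\frac q2(3-\eta)\Big]{\rm d}m_r .$$

Introduce the weight

$$w=\frac{Gm_r^2\,\varepsilon\,(\eta+2)}{5m\,r^3}.\tag{21}$$

It vanishes at the center and equals 1 at the surface, by Eq. (15). Equation (12) gives

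$$\frac{{\rm d}w}{w}=\frac{6q}{\eta+2}\frac{{\rm d}r}{r}=\frac{2}{\eta+2}\frac{{\rm d}m_r}{m_r}.\tag{22}$$

Consequently,

$$\kappa=\int_0^1\Big[\eta+\frac q2(3-\eta)\Big]{\rm d}w .\tag{23}$$

#### 3.4.2 The upper bound

Since $q\le1$ and $\eta<3$, the integrand in Eq. (23) is smaller than 3. Hence $\kappa<3$.

To see that the constant is optimal, surround a homogeneous core with an envelope in which $q=q_0$ is constant, that is, $\rho\propto r^{-3(1-q_0)}$. In the envelope, $\eta$ increases towards the positive root $\eta_0$ of $(3-\eta)(\eta+2)=6q_0(\eta+1)$. Equation (22) implies $w\le(m_r/m)^{2/5}$, so the innermost layers have uniformly small weight. As the mass fraction of the core tends to zero, $\kappa$ tends to $\eta_0+q_0(3-\eta_0)/2$. This limit tends to 3 as $q_0\to0$.

#### 3.4.3 The lower bound

We regard $q$ as a control in Eqs. (12) and (23), and use a verification argument of the Hamilton-Jacobi-Bellman type.

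The candidate minimizer is the polytrope of index one, $\rho\propto j_0(z)$, with $z=\pi r/R_\star$ and $j_l$ the spherical Bessel functions. It has $\varepsilon\propto j_2/(zj_1)$, and

$$q_*=\frac{zj_0}{3j_1},\qquad\eta_*=\frac{zj_1}{j_2}-\frac{zj_0}{j_1}-2 .\tag{24}$$

At the surface, $q_*=0$ and $\eta_*=K$, where

$$K\equiv\frac{\pi^2}{3}-2 .$$

The recurrence relations give $1-q_*=zj_2/(3j_1)$ and

$$z\frac{{\rm d}q_*}{{\rm d}z}=-\frac{z^2}{3}+\frac{z^2j_0j_2}{3j_1^2}=-(1-q_*)(\eta_*+2).\tag{25}$$

Let $z_{l,k}$ be the positive zeros of $j_l$, which satisfy $\pi<z_{1,k}<z_{2,k}$. The product formula for $j_l$ gives

$$\eta_*=2\sum_{k\ge1}\frac{z^2\,(z_{2,k}^2-z_{1,k}^2)}{(z_{1,k}^2-z^2)(z_{2,k}^2-z^2)} .$$

Thus ${\rm d}\eta_*/{\rm d}(z^2)>0$ on $[0,\pi]$, and we may regard $q_*$ as a smooth function $\tilde q(\eta)$ on $[0,K]$. We set $\tilde q=0$ for $\eta\ge K$ and define

$$\Phi(\eta)=-3\int_\eta^3\frac{\tilde q(t)^2}{(t+2)^2}{\rm d}t\le0,\qquad\mathcal G(\eta)=\eta+\Phi+(3-\eta)\tilde q-3\tilde q^2\,\frac{\eta+1}{\eta+2}.\tag{26}$$

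For $\eta\ge K$ we have $\mathcal G=\eta$. For $\eta<K$,

$$\frac{{\rm d}\mathcal G}{{\rm d}\eta}=1-\tilde q+\frac{{\rm d}\tilde q}{{\rm d}\eta}\,\frac{(3-\eta)(\eta+2)-6\tilde q(\eta+1)}{\eta+2}=1-q_*+\frac{z}{\eta_*+2}\frac{{\rm d}q_*}{{\rm d}z}=0 .$$

Here we used Eq. (12) for the polytrope, and then Eq. (25). Therefore $\mathcal G=\max(\eta,K)$.

Now take an arbitrary density profile. Equations (12) and (22) give

$$\frac{{\rm d}(w\Phi)}{{\rm d}w}=\Phi+\frac{(3-\eta)\tilde q^2}{2q}-3\tilde q^2\,\frac{\eta+1}{\eta+2}.$$

Adding this to the integrand of Eq. (23) completes a square. After integration,

$$\kappa=\int_0^1\Big[\max(\eta,K)+\frac{(3-\eta)(q-\tilde q)^2}{2q}\Big]{\rm d}w-\Phi\big(\eta(R_\star)\big)\ge K .\tag{27}$$

Equality requires $q=\tilde q(\eta)$ throughout the body and $\eta(R_\star)=K$. Equation (12) is then an autonomous Lipschitz equation in $\ln r$ with a prescribed final value. Its unique solution is $\eta_*$. Hence $q=q_*$, which fixes $\rho$ up to a constant factor. Conversely, the polytrope gives equality.

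We have proved that, *for uniform spin per unit mass and any non-increasing density,*

$$\boxed{\ \frac{\pi^2}{3}-2\le\kappa<3\ }\tag{28}$$

*Both constants are optimal, and the lower one is attained only by the polytrope of index one.* As a check, direct evaluation of Eq. (18) for that polytrope gives $\kappa=(2\pi/3)\int_0^\pi z^2j_2^2\,{\rm d}z=(\pi^2-6)/3\approx1.29$. Such a body always has a larger quadrupole than a Kerr black hole of the same mass and spin, for which $\kappa=1$.

### 3.5 The tidal deformability

A static external potential induces the quadrupole $I_{ij}=\lambda\,\partial_i\partial_jU_{\rm ext}$, with $\lambda=2k_2R_\star^5/(3G)$ at Newtonian order. We compute the difference $\Delta\lambda$ between EC theory and GR for the same matter, with $\boldsymbol\Sigma$ given by Eq. (17).

At ${\rm O}(c^{-2})$ the corrections to the Newtonian response add linearly, and $\zeta$ enters only through the pressure $P_{\rm c}=-2\pi G\Sigma^2/c^2$. Thus $\Delta\lambda$ is the change that $P_{\rm c}$ produces in a Newtonian star. By Eq. (11), the Love number of such a star depends only on its spherical density profile. It is therefore enough to find how the mass shells move.

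Let each shell move from $r$ to $r(1+y)$, and let $\Gamma$ be the adiabatic index. The Lagrangian change of the total pressure is $P_{\rm c}-\Gamma P(3y+ry')$. Hydrostatic balance requires its derivative to equal $-4yP'$. This gives

$$-(\Gamma Pr^4y')'-r^3\big[(3\Gamma-4)P\big]'y=\frac{2\pi G}{c^2}r^3(\Sigma^2)' .\tag{29}$$

The left-hand side is the operator of radial pulsations. For a radially stable star its quadratic form $\mathcal W[y]$ is positive definite, and $y$ is the unique minimizer of

$$\frac12\mathcal W[y]-\frac{2\pi G}{c^2}\int r^3(\Sigma^2)'\,y\,{\rm d}r .$$

Suppose that $\Sigma^2$ is non-increasing and not identically zero. Replacing $y$ by $-|y|$ leaves $\mathcal W$ unchanged and cannot increase the second term. By uniqueness $y\le0$, and $y\not\equiv0$ by Eq. (29).

Next, let $B=r^5(3-\eta)/(\eta+2)$, so that $B(R_\star)=3G\lambda$. With $m_r$ as the independent variable, Eq. (12) becomes

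$$m_r\frac{{\rm d}B}{{\rm d}m_r}=\frac25\Big(4r^5+3B-\frac{B^2}{r^5}\Big).$$

Its variation at fixed $m_r$ is

$$m_r\frac{{\rm d}\Delta B}{{\rm d}m_r}=\frac{2\eta}{\eta+2}\Delta B+10\,r^5y\,\frac{\eta^2+2\eta+5}{(\eta+2)^2}.$$

By Eq. (22), $(w/m_r)^2$ is an integrating factor. Since $\Delta B$ vanishes at the center,

$$\Delta\lambda=\frac{2G}{15}\int_0^m(\eta^2+2\eta+5)\,\frac{m_r\varepsilon^2}{r}\,y\,{\rm d}m_r<0 .\tag{30}$$

Thus *torsion lowers the tidal deformability of every radially stable body whose spin density decreases outwards in magnitude.*

For the polytrope of index one, $P=2GR_\star^2\rho^2/\pi$ and $\Gamma=2$. If $\Sigma=S\rho/m$, Eq. (29) is solved by the constant $y=-\pi^2a^2/(2R_\star^2)$, where $a=S/(mc)$. The contraction is homologous, and

$$\frac{\Delta\lambda}{\lambda}=5y=-\frac{5\pi^2}{2}\frac{a^2}{R_\star^2}.\tag{31}$$

## 4 Binary systems

We perform the point-particle limit in Sec. 4.1, and derive the flux and waveform in Sec. 4.2 and the phase in Sec. 4.3. For a given quadrupole, these terms have the form known from rotating bodies in GR [4,5]. What is new is their presence for non-rotating Weyssenhoff bodies, with the coefficient found in Sec. 3.

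### 4.1 The point-particle limit

Consider two bodies $A=1,2$ of the form (17), with $\boldsymbol a_A=\boldsymbol S_A/(m_Ac)$. Let $M=m_1+m_2$, $\mu=m_1m_2/M$ and $\nu=\mu/M$. The separation is $\boldsymbol R=R\boldsymbol N$, the relative velocity is $\boldsymbol V$, and $\alpha=R_\star/R$. We assume that the tides are adiabatic.

The field equations are Einstein's equations with $\Theta^{00}={\rm O}(c^2)$, $\Theta^{0i}={\rm O}(c)$ and $\Theta^{ij}={\rm O}(1)$. For any such source, the 1PN translational equations depend on the bodies only through their mass moments, at 1PN accuracy, and their current moments, at Newtonian accuracy [3].

The moments induced by the companion vanish as $\alpha\to0$ at fixed masses and spins. The distribution (17) has no current moment other than $\boldsymbol S_A$. By Sec. 3.3, the surviving moments are $m_A$, $\boldsymbol S_A$ and the quadrupole (19).

The first two give the acceleration of Refs. [11,13]. The quadrupole is already ${\rm O}(c^{-2})$, so only its Newtonian coupling is needed. It adds to the Lagrangian and to the relative acceleration

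$$\delta\mathcal L=-\frac{GM\mu}{2R^3}\sum_A\kappa_A\big[3(\boldsymbol N\cdot\boldsymbol a_A)^2-a_A^2\big],\tag{32}$$

$$\delta\boldsymbol A=-\frac{3GM}{2R^4}\sum_A\kappa_A\Big\{\big[a_A^2-5(\boldsymbol N\cdot\boldsymbol a_A)^2\big]\boldsymbol N+2(\boldsymbol N\cdot\boldsymbol a_A)\,\boldsymbol a_A\Big\}.\tag{33}$$

The radiative mass quadrupole of Ref. [10] acquires the term

$$\delta I^{\rm rad}_{ij}=-\sum_A\kappa_A\,m_A\,a_A^{\langle i}a_A^{j\rangle}.\tag{34}$$

The other radiative moments are unchanged at the required accuracy.

These terms do not shrink with the radii, and they have the same order in $c^{-1}$ and $R^{-1}$ as the coupling between $\boldsymbol S_1$ and $\boldsymbol S_2$. By Eq. (20) they cannot be set to zero. Since $\kappa_A$ depends on the interior profiles, *the effacing principle does not hold at 1PN order.* This conclusion is independent of $\zeta$.

### 4.2 The flux and the gravitational waveform

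The time derivative of Eq. (34) is ${\rm O}(c^{-4})$. The radiation is therefore affected only through Eq. (33). For any orientation of the spins, the 1PN waveform at distance $d$ gains the term

$$\delta\mathscr H^{\rm TT}_{ij}=\frac{4G\mu}{c^4d}\,\mathscr P_{ijkl}\,R^k\,\delta A^l,\tag{35}$$

where $\mathscr P_{ijkl}$ is the transverse-traceless projector.

Now let the orbit lie in the $xy$-plane, with spin components $a_1,a_2$ along the $z$-axis. For an observer on that axis,

$$\delta\mathscr H^{\rm TT}_{11}=-\frac{3G^2M\mu}{c^4d\,R^5}\,(\kappa_1a_1^2+\kappa_2a_2^2)\,(R_x^2-R_y^2).\tag{36}$$

To obtain the whole spin-squared flux, we include the known $a_1a_2$ force [11,22]. The Newtonian and spin-squared accelerations combine into $-F\boldsymbol R$, with

$$F=\frac{GM}{R^3}\Big(1+\frac{3a_{\rm eff}^2}{2R^2}\Big),\qquad a_{\rm eff}^2=\kappa_1a_1^2+\kappa_2a_2^2+2a_1a_2 .\tag{37}$$

The third derivative of $\mu R^{\langle ij\rangle}$ is $-2\mu\,(4FR^{\langle i}V^{j\rangle}+\dot FR^{\langle ij\rangle})$. With $F_R={\rm d}F/{\rm d}R$, the mass-quadrupole flux is

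$$\frac{4G\mu^2R^2}{5c^5}\Big[8F^2V^2+\frac23\dot R^2\big(4F^2+8RFF_R+R^2F_R^2\big)\Big].$$

The current quadrupole contains the spin term $\tfrac32\mu c\,(a_1-a_2)^{\langle i}R^{j\rangle}$ [10]. It enters the flux through $16G\dddot J_{ij}\dddot J_{ij}/(45c^7)$. Collecting the terms quadratic in the spins, we find for orbits of any eccentricity

$$\mathcal F_{\rm SS}=\frac{2G^3M^2\mu^2}{5c^5R^6}\Big[4a_{\rm eff}^2\,(12V^2-13\dot R^2)+(a_1-a_2)^2(V^2+3\dot R^2)\Big].\tag{38}$$

The second term is the spin-squared flux of Ref. [10], and the total $a_1a_2$ coefficient agrees with Ref. [22]. On a circular orbit, the new $a_A^2$ term is $48\kappa_A$ times the one known before. This factor exceeds 28 by Eq. (20).

### 4.3 The phase

Take a circular orbit of angular frequency $\omega$, and set $x=(GM\omega/c^3)^{2/3}$ and $R_0=GM/(c^2x)$. The condition $\omega^2=F$ gives $R=R_0+a_{\rm eff}^2/(2R_0)$. Keeping the Newtonian and spin-squared terms, the energy and flux are

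$$E=-\frac{\mu c^2x}{2}\Big(1-\frac{a_{\rm eff}^2}{R_0^2}\Big),\qquad\mathcal F=\frac{32c^5\nu^2x^5}{5G}\Big[1+\frac{2a_{\rm eff}^2}{R_0^2}+\frac{(a_1-a_2)^2}{16R_0^2}\Big].$$

In the stationary-phase approximation, a relative correction $Cx^2$ to $({\rm d}E/{\rm d}x)/\mathcal F$ produces a relative correction $10Cx^2$ to the leading Fourier phase $3/(128\nu x^{5/2})$. Hence

$$\Psi_{\rm SS}=-\frac{3c^4x^{-1/2}}{128\,\nu\,G^2M^2}\Big[50\,(\kappa_1a_1^2+\kappa_2a_2^2+2a_1a_2)+\frac58(a_1-a_2)^2\Big].\tag{39}$$

The new $a_A^2$ term is $80\kappa_A$ times the one obtained with spherical bodies. This factor exceeds 48 in general, and 103 for uniform spin per unit mass. For two identical bodies the whole spin-squared phase is multiplied by $1+\kappa$.

Torsion is absent from Eqs. (32)–(39). By Sec. 3.2, at ${\rm O}(c^{-2})$ it can act only through induced moments, the first of which is the tidal quadrupole, of relative order $\alpha^5$. Inserting Eq. (30) in the tidal phase of Ref. [6], we obtain the leading difference between the two theories,

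$$\Psi_{\rm EC}-\Psi_{\rm GR}=-\frac{9\,x^{5/2}}{16\,\nu}\Big(\frac{c^2}{GM}\Big)^5\sum_{A\ne B}\Big(1+\frac{12m_B}{m_A}\Big)G\,\Delta\lambda_A .\tag{40}$$

It is positive under the hypotheses of Sec. 3.5.

## 5 Application to binary neutron star systems

We estimate the size of these effects with the heavier star of Ref. [10]. It has $m=1.6M_\odot$, $R_\star=6Gm/c^2\approx14$ km and $S\approx2.4\times10^{57}\hbar$, so that $a\approx2.7\times10^{-16}$ m.

At a separation of 100 km, Eq. (33) is a fraction of order $10^{-41}$ of the Newtonian acceleration. Equation (31) gives $\Delta\lambda/\lambda\approx-10^{-38}$. Like the other spin-squared terms of this model, both effects are far below any foreseeable sensitivity. Moreover, Eq. (2) shows that the torsion effect can be absorbed into the equation of state, so it could be isolated only if the latter were known independently.

Equations (39) and (40) assume that the spin distribution stays frozen during the observation. Each spin precesses in the body's own gravitomagnetic field with angular velocity $4\pi G(\boldsymbol\Sigma-\nabla\psi)/c^2$. The resulting torque vanishes for uniform spin density. Otherwise its time scale is $c^2/(4\pi G\Sigma)\sim10^8$ yr for the above star, much longer than an observed inspiral.

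## 6 Conclusions

We have replaced the spherical bodies of Refs. [10–14] with solutions of the 1PN equilibrium equations. The new results are:

1. the formula (16) for all permanent mass moments of a static Weyssenhoff body, which shows that they do not depend on torsion;
2. the quadrupole (19) and the bound (20), which rule out spherical equilibria with uniaxial polarization;
3. the optimal range (28) for uniform spin per unit mass;
4. the resulting terms in the motion, radiative quadrupole, waveform, flux and phase, Eqs. (33)–(39), which violate the effacing principle at 1PN order;
5. the leading torsion-dependent term of the waveform, Eqs. (30) and (40), together with its sign.

These results apply to non-rotating, weakly self-gravitating bodies, as does the framework of Ref. [10]. For neutron stars, $\kappa$ and $\Delta\lambda$ receive relative corrections of order $Gm/(R_\star c^2)$, which we have not computed. Their evaluation, and the inclusion of macroscopic rotation, remain open.

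## Appendix A: The Euler equation

Define

$$t^{\alpha\beta}=\frac1{c^2}\big(e_\zeta u^\alpha-2\dot u_\sigma s^{\sigma\alpha}\big)u^\beta+P_\zeta\mathcal P^{\alpha\beta},\qquad\mu^{\alpha\beta\gamma}=-s^{\alpha\beta}u^\gamma+s^{\beta\gamma}u^\alpha-s^{\gamma\alpha}u^\beta .$$

The condition $s^{\mu\alpha}u_\mu=0$ implies $u_\mu u^\gamma\hat\nabla_\gamma[s^{\mu(\alpha}u^{\beta)}]=-\dot u_\mu s^{\mu(\alpha}u^{\beta)}$. Together with Eq. (3), this turns Eq. (1) into

$$\Theta^{\alpha\beta}=t^{\alpha\beta}+\hat\nabla_\gamma\mu^{\alpha\beta\gamma}.$$

Since $\mu^{\alpha\beta\gamma}$ is antisymmetric in its last two indices,

$$\hat\nabla_\beta\hat\nabla_\gamma\mu^{\alpha\beta\gamma}=\frac12\hat R^\alpha{}_{\lambda\beta\gamma}\,\mu^{\lambda\beta\gamma}=\hat R^\alpha{}_{\lambda\beta\gamma}\,u^\lambda s^{\beta\gamma}.$$

The last step uses the first Bianchi identity and the fact that $\mu^{\lambda\beta\gamma}-2u^\lambda s^{\beta\gamma}$ is totally antisymmetric. Hence $\hat\nabla_\beta t^{\alpha\beta}=-\hat R^\alpha{}_{\lambda\beta\gamma}u^\lambda s^{\beta\gamma}$. Projecting orthogonally to $u^\alpha$ gives Eq. (4). Its third term needs no projector, because its contraction with $u^\mu$ is proportional to $\dot u^\rho\dot u^\mu s_{\rho\mu}=0$.
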